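\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\con}{\smallfrown}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\suc}{\mathrm{Succ}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ee}{\varepsilon}
\newcommand{\E}{\mathrel{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}
\title{A canonical disjoint union theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the disjoint union theorem of Todorcevic and Tyros for level products of trees from finite Souslin measurable colorings to Baire measurable colorings whose colors are the points of a Polish space or, more generally, the orbits of a Polish group action. On strong subtrees we obtain the complete list of canonical equivalence relations. We also show that no such theorem holds for arbitrary Borel equivalence relations.
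\end{abstract}

\maketitle

\section{Introduction}

Carlson and Simpson \cite{CS} proved that, given a finite Souslin measurable coloring of the subsets of $\omega$, one can find infinitely many pairwise disjoint nonempty sets all of whose nonempty unions have the same color. Pr\"omel, Simpson and Voigt \cite{PSV} removed the restriction on the number of colors, in the spirit of the Erd\H{o}s--Rado theorem \cite{ER}. Their work gives the following.

\begin{thm}[Pr\"omel--Simpson--Voigt]\label{thm_PSV}
Let $f$ be a Borel map from the powerset of $\omega$ into a Polish space. Then there are infinitely many pairwise disjoint nonempty subsets of $\omega$ such that, on their nonempty unions, the relation $f(U)=f(U')$ either always holds, or is equivalent to $\min U=\min U'$, or is equivalent to $U=U'$.
\end{thm}

In this setting the Baire property is known to be enough \cite{PSV,PV}. Moreover, Doucha \cite{Do} showed that, once the minimum is fixed, every analytic equivalence relation can be canonized. A general account of canonization problems for definable equivalence relations is given in \cite{KSZ}.

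Todorcevic and Tyros \cite{TT} carried the Carlson--Simpson result over to the level product $\otimes\bT$ of a vector tree $\bT=(T_1,\dots,T_d)$. The terminology for trees is recalled in Section \ref{sec_notation}. Let $\cU(\bT)$ be the space of those subsets of $\otimes\bT$ that have a minimum, with the topology inherited from $\{0,1\}^{\otimes\bT}$. A \emph{subspace} indexed by a vector subset $\bD$ is a family $\bU=(U_t)_{t\in\otimes\bD}$ of pairwise disjoint members of $\cU(\bT)$, called \emph{blocks}, with $\min U_t=t$. It is \emph{dense} or \emph{somewhere dense} if $\bD$ is. Its span $[\bU]$ consists of the unions of blocks that have a minimum, and $\bV\mik\bU$ means $[\bV]\subseteq[\bU]$. The members of $[\bU]$ with a given minimum form a \emph{fiber} of $\bU$.

\begin{thm}[Todorcevic--Tyros]\label{thm_TT}
Let $\bU$ be a dense subspace and let $\mathcal{P}\subseteq\cU(\bT)$ be Souslin measurable. Then either $[\bV]\subseteq\mathcal{P}$ for some dense $\bV\mik\bU$, or $[\bV]\cap\mathcal{P}=\emptyset$ for some somewhere dense $\bV\mik\bU$.
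\end{thm}

The same authors later proved a finite multidimensional version for homogeneous trees \cite{TT2}, again for finitely many colors. In this paper we allow continuum many colors in Theorem \ref{thm_TT} and we require only Baire measurability. The conclusion is that the color of a set $U$ records exactly the trace of $U$ on a certain union of cones $A(U)$.

\begin{defn}\label{defn_canonical}
Let $\bV=(V_s)_{s\in Q}$ be a subspace. An equivalence relation $E$ is \emph{canonical on} $\bV$ if one can assign to each $U\in[\bV]$ a set $A(U)\subseteq\{s\in Q:\min U<s\}$ so that the following hold for all $U,U'\in[\bV]$ and $s,s'\in Q$.
\begin{enumerate}
\item[(C1)] If $\min U<s\mik s'$, then $s\in A(U)$ if and only if $s'\in A(U)$.
\item[(C2)] If $U$ and $U'$ agree on all levels lower than that of $s$, then $s\in A(U)$ if and only if $s\in A(U')$.
\item[(C3)] If $\min U=\min U'$, then $U\E U'$ if and only if $U$ and $U'$ agree on $A(U)$.
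\item[(C4)] If $\min U\neq\min U'$ and $U\E U'$, then the fibers of $U$ and $U'$ are contained in a single $E$-class.
\end{enumerate}
\end{defn}

Our main result is the following.

\begin{thm}\label{thm_main}
Let $\bT$ be a vector tree and $\bU$ a dense subspace. Let a Polish group $G$ act continuously on a Polish space $Y$, and let $f:[\bU]\to Y$ be Baire measurable. Write $U\E U'$ if $f(U)$ and $f(U')$ lie in the same orbit. Then $E$ is canonical on some dense subspace $\bV\mik\bU$.
\end{thm}

For the trivial group this canonizes all Baire measurable colorings with values in a Polish space. For the group of all permutations of $\omega$ it covers colorings by isomorphism types of countable structures. If there are only countably many colors, then every $A(U)$ is empty, and Theorem \ref{thm_TT} follows for all sets with the Baire property in $[\bU]$ (Corollary \ref{cor_countable}).

As in the canonization theorem of Pr\"omel and Voigt for infinite subsets of $\omega$ \cite{PV2}, the part of $U$ that matters may depend on $U$ itself. On strong subtrees this dependence disappears, and $F_\sigma$ relations can be treated as well.

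\begin{thm}\label{thm_strong}
Let $\bT=(T_1,\dots,T_d)$ be a vector tree, $\bU$ a dense subspace, $Y$ a Polish space and $f:[\bU]\to Y$ Baire measurable. Let $F$ be an equivalence relation on $Y$ which is either $F_\sigma$ or induced by a continuous action of a Polish group. Write $U\E U'$ if $f(U)\mathrel{F}f(U')$. Then there is $\bV\mik\bU$, indexed by a vector strong subtree $\bS$ of $\bT$, such that on $[\bV]$ the relation $E$ has one of the following forms.
\begin{enumerate}
\item[(i)] Any two sets are equivalent.
\item[(ii)] There is $I\subseteq\{1,\dots,d\}$ such that $U\E U'$ if and only if $\min U$ and $\min U'$ lie on the same level and have the same $i$-th coordinate for all $i\in I$.
\item[(iii)] For each $t\in\otimes\bS$ there is a nonempty set $K_t$ of immediate successors of $t$ in $\otimes\bT$ such that $U\E U'$ if and only if $U$ and $U'$ have the same minimum $t$ and agree on $\suc(K_t)$.
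\end{enumerate}
If $T_i=b_i^{<\omega}$ for all $i$, then in \textup{(iii)} one can take $K_t=\{(t_1^\con k_1,\dots,t_d^\con k_d):k\in K\}$ for a single nonempty set $K\subseteq b_1\times\dots\times b_d$.
\end{thm}

For $T_i=b_i^{<\omega}$ with all $b_i\meg2$, the list has exactly
\[2^{b_1\cdots b_d}+2^d\]
members. None can be omitted, since each is induced by a continuous map and no two coincide on a subspace indexed by a vector strong subtree. The binary tree thus has six canonical relations. For the tree $\omega$ we recover the three relations of Theorem \ref{thm_PSV}.

In view of Doucha's theorem, one would like to have these results for all Borel equivalence relations. This turns out to be false.

\begin{thm}\label{thm_negative}
Let $T=2^{<\omega}$.
\begin{enumerate}
\item[(i)] There is an $F_\sigma$ equivalence relation on $\cU(T)$ which is not canonical on any somewhere dense subspace.
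\item[(ii)] There is a Borel equivalence relation on $\cU(T)$ which is not canonical on any subspace $(V_s)_{s\in Q}$ such that $Q\neq\emptyset$ and every node of $Q$ has two incomparable successors in $Q$. In particular, it fails the conclusion of Theorem \ref{thm_strong}.
\end{enumerate}
\end{thm}

The proof in \cite{TT} rests on a Hales--Jewett theorem for trees and on abstract Ramsey theory. Ours uses Baire category instead, as was done for $\omega$ in \cite{PSV,PV}. The main difficulty has no counterpart for $\omega$. Two members of a span may differ on a set with infinitely many minimal nodes, so there are continuum many types of pairs, while a fusion argument makes only countably many types generic. We reach the remaining pairs by induction along a transfinite sequence of pseudometrics. This sequence is a metric variant of Hjorth's analysis of Polish group actions \cite{Hj} (see also \cite{Dr,So}).

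Sections \ref{sec_notation} and \ref{sec_background} contain notation and the results that we quote. The fusion argument is in Section \ref{sec_generic} and the pseudometrics are introduced in Section \ref{sec_metrics}. Theorem \ref{thm_main} is proved in Sections \ref{sec_fibers} and \ref{sec_main}, Theorem \ref{thm_strong} in Section \ref{sec_consequences} and Theorem \ref{thm_negative} in Section \ref{sec_negative}.

\section{Notation for trees and subspaces}\label{sec_notation}

\subsection{Trees and level products}
All trees are rooted, finitely branching, of height $\omega$ and without maximal nodes. We write $T(n)$ for the $n$-th level of a tree $T$ and $\ell(t)$ for the level of a node $t$. For $x\subseteq T$ and $h\in\omega$ we put
\[x\res h=\{t\in x:\ell(t)<h\}\quad\text{and}\quad\suc(x)=\{s\in T:t\mik s\text{ for some }t\in x\}.\]
The set $\suc(t)=\suc(\{t\})$ is the \emph{cone} of $t$.

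A \emph{vector tree} is a finite sequence $\bT=(T_1,\dots,T_d)$ of trees. Its \emph{level product} $\otimes\bT$ is the tree with levels $\otimes\bT(n)=T_1(n)\times\dots\times T_d(n)$, ordered coordinatewise. A \emph{vector subset} $\bD=(D_1,\dots,D_d)$ consists of sets $D_i\subseteq T_i$ that meet the same levels. We write $D_i(n)$ for the part of $D_i$ on the $n$-th of these levels, $\otimes\bD(n)=D_1(n)\times\dots\times D_d(n)$ and $\otimes\bD=\bigcup_n\otimes\bD(n)$.

We call $\bD$ \emph{dense} if, for all $i$ and $n$, every node of $T_i(n)$ has an extension in $D_i(n)$. In that case every node of $T_i$ has an extension in $D_i(m)$ for all large $m$, and any infinitely many levels of $\bD$ again form a dense vector subset. We call $\bD$ \emph{somewhere dense} if it is a dense vector subset of $(\suc(t_1),\dots,\suc(t_d))$ for some $t\in\otimes\bT$.

A \emph{vector strong subtree} is a vector subset $\bS$ with infinitely many levels such that, for all $i$ and $n$, the set $S_i(0)$ is a singleton, $S_i(n+1)\subseteq\suc(S_i(n))$, and each immediate successor in $T_i$ of a node of $S_i(n)$ has exactly one extension in $S_i(n+1)$. Every somewhere dense vector subset contains one. A vector strong subtree of $\bT$ is itself a vector tree, and its vector strong subtrees are vector strong subtrees of $\bT$.

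\subsection{Subspaces}\label{subsec_subspaces}
For $P\subseteq\otimes\bT$ let $\cU(P)$ be the space of subsets of $P$ that have a minimum. The sets with a given minimum form a compact open subset, so $\cU(P)$ is Polish.

If $\bU=(U_t)_{t\in P}$ is a subspace and $\Gamma\subseteq P$, we put $U_\Gamma=\bigcup_{t\in\Gamma}U_t$. Then $U_\Gamma\cap P=\Gamma$, and $\Gamma\mapsto U_\Gamma$ is a homeomorphism of $\cU(P)$ onto $[\bU]$ which preserves minima. It takes each \emph{subspace of} $\cU(P)$, that is, each subspace whose blocks are subsets of $P$, to a subspace $\bV\mik\bU$ with the same index set, and it respects (C1)--(C4). We may therefore always work in $\cU(P)$ instead of $[\bU]$.

Let $\bW=(W_s)_{s\in Q}$ be a dense subspace, and let $Q(0),Q(1),\dots$ be the levels of $Q$. For $\Gamma\subseteq Q$ put $\Gamma_{<n}=\Gamma\cap\bigcup_{j<n}Q(j)$, and define $\Gamma_{\mik n}$ and $\Gamma_{\meg n}$ likewise. An \emph{$m$-tail} of a finite set $a\in\cU(Q)$ is a subset $z$ of $Q_{\meg m}\cap\suc(\min a)$. Note that $W_{a\cup z}$ tends to $W_a$ as $m\to\infty$, uniformly over the $m$-tails $z$. \emph{Thinning} $\bW$ along $n_0<n_1<\dots$ means keeping only the blocks indexed by $\bigcup_kQ(n_k)$. The result is again dense.

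\section{Background material}\label{sec_background}

\subsection{The Halpern--L\"auchli Theorem}
We use the theorem of Halpern and L\"auchli \cite{HL} in the form stated in \cite{TT}; see also \cite{To}.

\begin{thm}\label{thm_HL}
Let $\bD$ be a dense vector subset of a vector tree and let $\mathcal{P}\subseteq\otimes\bD$. Then $\bD$ contains either a dense $\bD'$ with $\otimes\bD'\subseteq\mathcal{P}$, or a somewhere dense $\bD'$ with $\otimes\bD'\cap\mathcal{P}=\emptyset$. Consequently, every finite coloring of $\otimes\bD$ is constant on $\otimes\bD'$ for some somewhere dense $\bD'$ contained in $\bD$.
\end{thm}

\subsection{Baire category}
Our reference for descriptive set theory is \cite{Ke}. In a Polish space the sets with the Baire property form a $\sigma$-algebra closed under the Souslin operation, so they include the analytic sets and the Souslin measurable sets. Any family of pairwise disjoint nonmeager sets with the Baire property is countable. A Baire measurable map into a second countable space has a continuous restriction to a comeager set. If the target is Polish, the map therefore agrees with a Borel map on a comeager set. We also use the Kuratowski--Ulam theorem, and the Lusin--Souslin theorem that injective continuous images of Borel sets are Borel.

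If $\pi$ is a continuous open surjection between Polish spaces, then a Borel set $B$ is comeager if and only if $\pi^{-1}(B)$ is. We apply this to \emph{coordinatewise surjections}, that is, countable products of surjections between nonempty finite sets.

Pseudometrics are allowed to take the value $\infty$.

\section{Generic subspaces}\label{sec_generic}

From here to the end of Section \ref{sec_main}, $\bD$ is a dense vector subset of $\bT$, $P=\otimes\bD$ and $X=\cU(P)$.

For $\Gamma,\Delta\in X$ let $Z(\Gamma,\Delta)$ be the set of pairs $(x,y)\in X^2$ such that $\min x=\min\Gamma$, $\min y=\min\Delta$ and
\[x\cap y\subseteq\suc(\Gamma\cap\Delta),\quad x\setminus y\subseteq\suc(\Gamma\setminus\Delta),\quad y\setminus x\subseteq\suc(\Delta\setminus\Gamma).\]
In terms of indicator functions this is a product $\prod_{p\in P}Z_p$ with $Z_p\subseteq\{0,1\}^2$. If $p$ is neither of the two minima, then $Z_p$ contains $(0,0)$, and it contains $(1,1)$, $(1,0)$, $(0,1)$ exactly when $p$ extends a node of $\Gamma\cap\Delta$, $\Gamma\setminus\Delta$, $\Delta\setminus\Gamma$ respectively.

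A \emph{cell} is a set $Z(a,b)$ with $a,b\in X$ finite. There are countably many cells. A \emph{box of height $h$} in a cell is a nonempty subset obtained by prescribing $x\res h$ and $y\res h$. We say that $(\Gamma,\Delta)$ has \emph{finite type} if both sets are finite, or if they have the same minimum and $\Gamma\sd\Delta$ is finite. In either case $Z(\Gamma,\Delta)$ equals the cell $Z(\Gamma\res h,\Delta\res h)$ for all large $h$.

A \emph{position} is a pair $(\sigma,s)\in X\times P$ with $\sigma\subseteq P\res\ell(s)$ and $\min\sigma<s$. A position $(\sigma',s')$ \emph{extends} it if $s\mik s'$ and $\sigma'\res\ell(s)=\sigma$. A set of positions is \emph{open dense} if it is closed under extensions and contains an extension of every position. Finite intersections of such sets are open dense.

\begin{lem}\label{lem_fusion}
Let $X'\subseteq X$ be comeager, let $H_Z$ be a comeager subset of $Z$ for each cell $Z$, and let $\mathcal{O}_0,\mathcal{O}_1,\dots$ be open dense sets of positions. Then there is a dense subspace $\bW=(W_s)_{s\in Q}$ of $X$, with $|Q(n)|=|{\otimes\bT(n)}|$ for all $n$, such that the following hold for all $\Gamma,\Delta\in\cU(Q)$.
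\begin{enumerate}
\item[(i)] $W_\Gamma\in X'$, and if $(\Gamma,\Delta)$ has finite type then $(W_\Gamma,W_\Delta)\in H_{Z(\Gamma,\Delta)}$.
\item[(ii)] If $s\in Q(n)$ and $\min\Gamma<s$, then $(W_\Gamma\res\ell(s),s)\in\mathcal{O}_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The cell $Z(\Gamma,\Gamma)$ is the diagonal of $\{x\in X:\min x=\min\Gamma\}$, so $X'$ can be absorbed into the sets $H_Z$. For each cell choose a decreasing sequence of dense open sets $O_{Z,n}\subseteq Z$ whose intersection lies in $H_Z$.

At each moment of stage $n$ we have the set $Q_{<n}$, a height $h$, and pairwise disjoint sets $w_r\subseteq P\res h$ with $\min w_r=r$, for $r\in Q_{<n}$. Only nodes of level at least $h$ are ever added afterwards. We start with $h=0$. Stage $n$ has two steps.

In the first step we treat the pairs $a,b\in\cU(Q_{<n})$ one at a time. Let $Z=Z(a,b)$ and note that $(w_a,w_b)\in Z$. The box of height $h$ around $(w_a,w_b)$ contains a box of some height $h'>h$ which lies in $O_{Z,n}$. Let $(x,y)$ be a point of the smaller box. Each $p\in x\cup y$ with $h\mik\ell(p)<h'$ belongs to $x\cap y$, $x\setminus y$ or $y\setminus x$. Accordingly, choose $r\mik p$ in $a\cap b$, $a\setminus b$ or $b\setminus a$, and add $p$ to $w_r$. Then replace $h$ by $h'$. Now the box of height $h$ around $(w_a,w_b)$ lies in $O_{Z,n}$.

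In the second step choose a large $m$ and maps $e_i:T_i(n)\to D_i(m)$ with $u\mik e_i(u)$ for all $u$, and raise $h$ to the level of their values. For $u\in\otimes\bT(n)$ write $e(u)=(e_1(u_1),\dots,e_d(u_d))$. We treat one at a time the pairs $(a,u)$ with $a\in\cU(Q_{<n})$ and $\min a<e(u)$. Extend the position $(w_a,e(u))$ to some $(\sigma,s)\in\mathcal{O}_n$. Add $\sigma\setminus w_a$ to $w_{\min a}$ and replace each $e_i(u_i)$ by $s_i$. Then extend all values of all the maps $e_i$ to a common level of $\bD$, and let $h$ be that level. This replaces every position $(w_{a'},e(u'))$ by an extension, so in the end all of them lie in $\mathcal{O}_n$. Let $Q(n)$ be the range of $e$, put $w_s=\{s\}$ for $s\in Q(n)$, and increase $h$ by one.

Let $W_s$ be the union of all values of $w_s$. Then $\bW$ is dense, and the second step gives (ii). Let $(\Gamma,\Delta)$ have finite type and let $Z=Z(\Gamma,\Delta)$. Then $(W_\Gamma,W_\Delta)\in Z$, and $Z=Z(\Gamma_{<n},\Delta_{<n})$ for all large $n$. For these $n$ the first step gives $(W_\Gamma,W_\Delta)\in O_{Z,n}$. This proves (i).
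\end{proof}

For the rest of this section fix a Polish space $Y$ and a Borel map $f:X\to Y$.

\begin{defn}
Let $\delta$ be a Borel pseudometric on $Y$ and let $\ee>0$. A position $(\sigma,s)$ is \emph{$(\delta,\ee)$-small} if there is a comeager set $X'\subseteq X$ such that $\delta(f(x),f(x'))\mik\ee$ for all $x,x'\in X'$ with $x\res\ell(s)=\sigma$ and $x\sd x'\subseteq\suc(s)$. It is \emph{$\delta$-active} if, for some $\eta>0$, none of its extensions is $(\delta,\eta)$-small. It is \emph{$(\delta,\ee)$-decided} if it is $\delta$-active, or if it is $(\delta,\ee)$-small and has no $\delta$-active extension.
\end{defn}

All three properties pass to extensions. A position with no $\delta$-active extension is not itself $\delta$-active, so it has a $(\delta,\ee)$-small extension. Hence the $(\delta,\ee)$-decided positions form an open dense set.

\begin{lem}\label{lem_resample}
Suppose that no extension of $(\sigma,s)$ is $(\delta,4\ee)$-small. Let $f':X\to Y$ be Borel, and let $a,b\in X$ be finite with $\min a=\min b=\min\sigma$ and $s\in a\sd b$. Then
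\[\{(x,y)\in Z(a,b):x\res\ell(s)=\sigma\text{ and }\delta(f(x),f'(y))\mik\ee\}\]
is meager in $Z(a,b)$.
\end{lem}

\begin{proof}
Otherwise the set is comeager in a box $Z'$. We may assume that $Z'$ has height $\ell(s')$ for some $s'>s$ in $P$. If $\sigma'$ is the value of $x\res\ell(s')$ on $Z'$, then $(\sigma',s')$ extends $(\sigma,s)$. Put
\begin{align*}
R&=\{(x,x',y):(x,y),(x',y)\in Z'\text{ and }x\sd x'\subseteq\suc(s')\},\\
S&=\{(x,x')\in X^2:x\res\ell(s')=\sigma'\text{ and }x\sd x'\subseteq\suc(s')\}.
\end{align*}
The two projections of $R$ to $Z'$ are coordinatewise surjections. So is the projection of $R$ to $S$. Indeed, let $p>\min\sigma$ have level at least $\ell(s')$. Then $Z_p$ contains $(0,0)$ and $(1,1)$. If $p\meg s'$, then $Z_p$ also contains $(1,0)$ or $(0,1)$, and hence it contains both $(0,j)$ and $(1,j)$ for some $j$.

By the triangle inequality, $\delta(f(x),f(x'))\mik2\ee$ for comeager many triples in $R$, and therefore for comeager many pairs in $S$. By the Kuratowski--Ulam theorem, for comeager many $x$ with $x\res\ell(s')=\sigma'$ this inequality holds for comeager many $x'$ in the section $S_x$. If two such points $x_1,x_2$ differ only inside $\suc(s')$, then $S_{x_1}=S_{x_2}$ and one $x'$ serves both. So $\delta(f(x_1),f(x_2))\mik4\ee$. Thus $(\sigma',s')$ is $(\delta,4\ee)$-small, a contradiction.
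\end{proof}

\begin{cor}\label{cor_generic}
Let $\delta^0,\delta^1,\dots$ be Borel pseudometrics on $Y$, let $\mathcal{F}$ be a countable set of Borel maps from $X$ to $Y$, and let $X'$ and the $H_Z$ be as in Lemma \ref{lem_fusion}. Then there is a dense subspace $\bW=(W_s)_{s\in Q}$ of $X$ satisfying Lemma \ref{lem_fusion}\textup{(i)} for which the sets
\[A^j(\Gamma)=\{s\in Q:\min\Gamma<s\text{ and }(W_\Gamma\res\ell(s),s)\text{ is }\delta^j\text{-active}\}\]
have the following properties, where $\Gamma,\Delta\in\cU(Q)$ have the same minimum.
\begin{enumerate}
\item[(a)] Each assignment $W_\Gamma\mapsto A^j(\Gamma)$ satisfies \textup{(C2)}, and for $j=0$ also \textup{(C1)}.
\item[(b)] If $n\meg j$, $s\in Q(n)\setminus A^j(\Gamma)$, $\min\Gamma<s$ and $\Gamma\sd\Delta\subseteq\suc(s)$, then $\delta^j(f(W_\Gamma),f(W_\Delta))\mik2^{-n}/|Q(n)|$.
\item[(c)] If $s\in A^j(\Gamma)\cap(\Gamma\sd\Delta)$, then there is a rational $\ee>0$ such that $\delta^j(f(W_{\Gamma_{\mik n}}),f'(W_{\Delta_{\mik n}}))>\ee$ for all $f'\in\mathcal{F}$ and all $n$ with $s\in Q_{\mik n}$.
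\end{enumerate}
\end{cor}

\begin{proof}
Put $\ee_n=2^{-n}/|{\otimes\bT(n)}|$ and let $\mathcal{O}_n$ be the set of positions that are $(\delta^j,\ee_n)$-decided for all $j\mik n$. Shrink $X'$ so that it witnesses each of the countably many instances of $(\delta^j,\ee_n)$-smallness. For each $j$ and each $\delta^j$-active position fix a rational $\ee>0$ such that no extension is $(\delta^j,4\ee)$-small. Remove from the sets $H_Z$ the countably many meager sets that Lemma \ref{lem_resample} then provides for $f'\in\mathcal{F}$. Now apply Lemma \ref{lem_fusion}.

Condition (C2) is immediate. If $\min\Gamma<s\mik s'$, then $(W_\Gamma\res\ell(s'),s')$ extends $(W_\Gamma\res\ell(s),s)$, which is either $\delta^0$-active or has no $\delta^0$-active extension. This gives (C1). In (b) the position $(W_\Gamma\res\ell(s),s)$ is $(\delta^j,\ee_n)$-small and $W_\Gamma\sd W_\Delta\subseteq\suc(s)$. Part (c) follows from Lemma \ref{lem_fusion}(i) for the pair $(\Gamma_{\mik n},\Delta_{\mik n})$.
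\end{proof}

\section{Pseudometrics approximating the orbits}\label{sec_metrics}

Let a Polish group $G$ act continuously on a Polish space $Y$. Fix a countable dense subgroup $G_0$ of $G$. Let $\|g\|$ be the distance from $g$ to the identity in a compatible left invariant metric, and put $B_r=\{g\in G:\|g\|<r\}$. Thus $B_r^{-1}=B_r$ and $B_rB_{r'}\subseteq B_{r+r'}$.

Let $\delta_0$ be a compatible metric on $Y$. For $r>0$, $\beta<\omega_1$ and $1\mik\alpha<\omega_1$ define recursively
\begin{align*}
\rho_{\beta,r}(y,y')&=\inf\{\delta_\beta(y,gy'):g\in B_r\},\\
\delta_\alpha(y,y')&=\inf\{r>0:\rho_{\beta,r}(y,y')=\rho_{\beta,r}(y',y)=0\text{ for all }\beta<\alpha\},
\end{align*}
where $\inf\emptyset=\infty$. The set of numbers $r$ in the second line is closed upwards.

\begin{lem}\label{lem_metrics}
Let $1\mik\alpha<\omega_1$.
\begin{enumerate}
\item[(i)] The function $\delta_\alpha$ is a pseudometric, it is nondecreasing in $\alpha$, and it satisfies $\delta_\alpha(y,gy)\mik\|g\|$.
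\item[(ii)] Every $g\in G$ acts as a uniformly continuous map of $(Y,\delta_\alpha)$.
\item[(iii)] For $\beta<\alpha$, the infimum defining $\rho_{\beta,r}$ may be taken over $B_r\cap G_0$, and the functions $\rho_{\beta,r}$ and $\delta_\alpha$ are Borel.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\alpha$. Let $\beta<\alpha$ and take closures with respect to $\delta_\beta$, so that $\rho_{\beta,r}(y,y')=0$ means $y\in\overline{B_ry'}$. Every $g\in G$ is $\delta_\beta$-continuous. Hence $y\in\overline{B_ry'}$ and $y'\in\overline{B_{r'}y''}$ imply $y\in\overline{B_{r+r'}y''}$. This gives the triangle inequality, and the rest of (i) is clear.

Given $g$ and $r'$, choose $r$ with $gB_rg^{-1}\subseteq B_{r'}$. Then $y\in\overline{B_ry'}$ implies $gy\in\overline{B_{r'}gy'}$. So $\delta_\alpha(y,y')<r$ implies $\delta_\alpha(gy,gy')\mik r'$, which is (ii).

Finally, $g\mapsto gy'$ is continuous from $G$ to $(Y,\delta_\beta)$. This holds by (i) if $\beta\meg1$ and by assumption if $\beta=0$. Since $B_r$ is open, (iii) follows.
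\end{proof}

The triangle inequality also gives
\begin{equation}\label{eq_lip}
\rho_{\beta,r}(y,y'')\mik\delta_\beta(y,y')+\rho_{\beta,r}(y',y'').
\end{equation}
The second part of the next lemma is the usual back-and-forth argument of \cite{Hj}.

\begin{lem}\label{lem_stable}
Let $y,y'\in Y$.
\begin{enumerate}
\item[(i)] If $\alpha\meg1$ and $\delta_{\alpha+1}=\delta_\alpha$ on $G_0y\times G_0y'$, then $\delta_\gamma=\delta_\alpha$ on this set for all $\gamma\meg\alpha$.
\item[(ii)] The points $y,y'$ lie in the same orbit if and only if $\delta_\alpha(y,y')<\infty$ for all $\alpha<\omega_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem_metrics}(iii), the restriction of $\delta_\beta$ to $G_0y\times G_0y'$ determines $\rho_{\beta,r}$ there, in both orders of the arguments. By induction on $\gamma>\alpha$, the conditions with $\alpha<\beta<\gamma$ in the definition of $\delta_\gamma$ therefore repeat the condition with $\beta=\alpha$. So $\delta_\gamma=\delta_{\alpha+1}$ on this set.

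(ii) One direction follows from Lemma \ref{lem_metrics}(i). For the other, note that a nondecreasing $\omega_1$-sequence in $[0,\infty]$ is eventually constant, so some $\alpha$ satisfies the hypothesis of (i). Suppose that $g,h\in G_0$ and $\delta_\alpha(gy,hy')<r$. Then $\delta_{\alpha+1}(gy,hy')<r$. Hence, for any $r'>0$, we can make $\delta_\alpha(gy,hy')$ smaller than $r'$ by multiplying one of $g,h$, whichever we wish, on the left by an element of $B_r\cap G_0$.

Start with $g=h=1$ and move $g$ and $h$ alternately in this way. At the $n$-th move choose $r'<2^{-n}$ so small that $B_{r'}k$ has diameter less than $2^{-n}$ in a fixed complete compatible metric on $G$, where $k$ is the element that will be moved next. The successive values $g_n$ and $h_n$ then converge, say to $g$ and $h$. Since $\delta_\alpha(g_ny,h_ny')<2^{-n}$, there are $u_n\in B_{2^{-n}}$ with $\delta_0(g_ny,u_nh_ny')<2^{-n}$. In the limit $gy=hy'$.
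\end{proof}

\section{Canonization inside the fibers}\label{sec_fibers}

We keep the notation of the last two sections.

\begin{prop}\label{prop_fibers}
Let $f:X\to Y$ be Baire measurable, and write $x\E x'$ if $f(x)$ and $f(x')$ lie in the same orbit. Then there is a dense subspace of $X$ on whose span $f$ is continuous and for which some assignment $A$ satisfies \textup{(C1)--(C3)}.
\end{prop}

\begin{proof}
Let $X'$ be a dense $G_\delta$ set to which $f$ has a continuous restriction. The span of our subspace will lie in $X'$, so we may change $f$ outside $X'$ and assume that it is Borel.

For a cell $Z$, elements $g,h\in G_0$ and a rational $q$, the Borel sets
\[\{(x,x')\in Z:\delta_\alpha(gf(x),hf(x'))\mik q<\delta_{\alpha+1}(gf(x),hf(x'))\},\qquad1\mik\alpha<\omega_1,\]
are pairwise disjoint, so only countably many of them are nonmeager. Fix a countable ordinal $\theta\meg1$ such that the set with $\alpha=\theta$ is meager for all $Z,g,h,q$. By Lemma \ref{lem_stable}(i), each cell $Z$ has a comeager subset $H_Z$ such that
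\begin{equation}\label{eq_theta}
\delta_\alpha(f(x),f(x'))=\delta_\theta(f(x),f(x'))\quad\text{for all }(x,x')\in H_Z\text{ and }\alpha\meg\theta.
\end{equation}
Shrinking $H_Z$, we also arrange that $\rho_{\beta,r}(f(x),gf(x'))$ and $\rho_{\beta,r}(gf(x'),f(x))$ are continuous functions of $(x,x')\in H_Z$ for all $\beta<\theta$, $g\in G_0$ and rational $r>0$.

List the pseudometrics $\delta_\alpha$ with $1\mik\alpha\mik\theta$ as $\delta^0,\delta^1,\dots$, allowing repetitions, so that $\delta_\alpha=\delta^{\nu(\alpha)}$ and $\nu(\theta)=0$. Apply Corollary \ref{cor_generic} with $\mathcal{F}=\{gf:g\in G_0\}$ to get $\bW=(W_s)_{s\in Q}$. Put $\nu(\alpha)=0$ for $\alpha>\theta$, and write
\[A_\alpha=A^{\nu(\alpha)},\qquad y_\Gamma=f(W_\Gamma),\qquad d_\alpha(\Gamma,\Delta)=\delta_\alpha(y_\Gamma,y_\Delta).\]
The map $\Gamma\mapsto y_\Gamma$ is continuous. If $\Gamma,\Delta$ have the same minimum, $\alpha\meg1$ and $n\meg\nu(\alpha)$, then
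\begin{equation}\label{eq_level}
\Gamma\sd\Delta\subseteq Q(n)\setminus A_\alpha(\Gamma)\quad\text{implies}\quad d_\alpha(\Gamma,\Delta)\mik2^{-n}.
\end{equation}
For $\alpha\mik\theta$ this follows from Corollary \ref{cor_generic}(a) and (b) by changing one node at a time. For $\alpha>\theta$ it then follows from \eqref{eq_theta}, because the pair has finite type.

\medskip
\noindent\textbf{Claim 1:} Let $a,b\in\cU(Q)$ be finite with the same minimum. Let $1\mik\alpha\mik\theta$, let $\ee>0$ be rational, let $g\in G_0$, and suppose that $\delta_\alpha(y_a,gy_b)>\ee$. Then there are $\beta<\alpha$ and $m\in\omega$, with $m\meg\nu(\beta)$ if $\beta\meg1$, such that
\[\delta_\alpha(y_{a\cup z},gy_{b\cup z'})\meg\ee\]
for all $m$-tails $z,z'$ of $a$, provided that either $\beta=0$ or
\begin{equation}\label{eq_proviso}
d_\beta(a\cup z,a\cup z')\mik2^{1-m}\quad\text{and}\quad d_\beta(b\cup z,b\cup z')\mik2^{1-m}.
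\end{equation}

\begin{proof}[Proof of Claim 1]
There are $\beta<\alpha$ and $\eta>0$ such that
\[\rho_{\beta,\ee}(y_a,gy_b)>\eta\quad\text{or}\quad\rho_{\beta,\ee}(gy_b,y_a)>\eta.\]
If $a,b\subseteq Q_{<m}$ and $z$ is an $m$-tail, then $(a\cup z,b\cup z)$ has finite type and its cell is $Z(a,b)$. So $(W_{a\cup z},W_{b\cup z})\in H_{Z(a,b)}$. By continuity, for large $m$ whichever of the two inequalities holds remains true when $a,b$ are replaced by $a\cup z,b\cup z$, for every $m$-tail $z$. For large $m$ the proviso also implies
\[\delta_\beta(y_{a\cup z},y_{a\cup z'})<\eta\quad\text{and}\quad\delta_\beta(gy_{b\cup z},gy_{b\cup z'})<\eta.\]
This follows from the continuity of $\Gamma\mapsto y_\Gamma$ if $\beta=0$, and from Lemma \ref{lem_metrics}(ii) otherwise.

In the first case we have $\rho_{\beta,\ee}(y_{a\cup z'},gy_{b\cup z'})>\eta$, and \eqref{eq_lip} gives $\rho_{\beta,\ee}(y_{a\cup z},gy_{b\cup z'})>0$. In the second case we have $\rho_{\beta,\ee}(gy_{b\cup z},y_{a\cup z})>\eta$, and \eqref{eq_lip} gives $\rho_{\beta,\ee}(gy_{b\cup z'},y_{a\cup z})>0$. Either conclusion implies the claim.
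\end{proof}

Enumerate the countably many triples $(\alpha,\ee,g)$ allowed in Claim 1. Choose $n_0<n_1<\dots$ so that $n_{k+1}$ exceeds the finitely many integers $m$ that Claim 1 provides for the first $k$ triples and for $a,b\subseteq Q_{\mik n_k}$. Let $Q^*=\bigcup_kQ(n_k)$. We continue to number levels as in $Q$.

\medskip
\noindent\textbf{Claim 2:} Let $1\mik\alpha<\omega_1$, and let $\Gamma,\Delta\in\cU(Q^*)$ have the same minimum.
\begin{enumerate}
\item[(I$_\alpha$)] If $n\meg\nu(\alpha)$ and $\Gamma\sd\Delta\subseteq Q_{\meg n}\setminus A_\alpha(\Gamma)$, then $d_\alpha(\Gamma,\Delta)\mik2^{1-n}$.
\item[(II$_\alpha$)] If $d_{\alpha+1}(\Gamma,\Delta)<\infty$, then $\Gamma\sd\Delta$ is disjoint from $A_\alpha(\Gamma)\cup A_\alpha(\Delta)$.
\end{enumerate}

\begin{proof}[Proof of Claim 2]
Assume that both statements hold, for all pairs, at every $\beta$ with $1\mik\beta<\alpha$.

We first prove (I$_\alpha$). For $m\meg n$ put
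\[\Gamma^m=\Gamma_{<m}\cup\Delta_{\meg m}\quad\text{and}\quad\Delta^m=\Delta_{<m}\cup\Gamma_{\meg m}.\]
The sets $\Gamma^j$ and $\Gamma^{j+1}$ agree with $\Gamma$ on $Q_{<j}$ and differ from each other only in $(\Gamma\sd\Delta)\cap Q(j)$. By (C2) and \eqref{eq_level}, $d_\alpha(\Gamma^j,\Gamma^{j+1})\mik2^{-j}$. As $\Gamma^n=\Delta$, this gives the first of the inequalities
\begin{equation}\label{eq_hybrid}
d_\alpha(\Gamma^m,\Delta)\mik2^{1-n}\quad\text{and}\quad d_\alpha(\Delta^m,\Gamma)\mik2^{1-n}.
\end{equation}
The second is the first applied to the pair $(\Gamma,\Delta^m)$.

Let $1\mik\beta<\alpha$. By \eqref{eq_hybrid} and (II$_\beta$), the set $(\Gamma\sd\Delta)_{<m}$ misses $A_\beta(\Delta)$ and $A_\beta(\Gamma)$ for every $m\meg n$. Hence so does $\Gamma\sd\Delta$. Now (I$_\beta$) shows that
\[d_\beta(\Gamma,\Gamma^m)\to0\quad\text{and}\quad d_\beta(\Delta,\Delta^m)\to0\quad\text{as }m\to\infty.\]
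The same holds for $\beta=0$ by continuity. Let $r>2^{1-n}$ and $\beta<\alpha$. By \eqref{eq_hybrid} we have $\rho_{\beta,r}(y_{\Gamma^m},y_\Delta)=\rho_{\beta,r}(y_{\Delta^m},y_\Gamma)=0$. Letting $m\to\infty$ in \eqref{eq_lip}, we get $\rho_{\beta,r}(y_\Gamma,y_\Delta)=\rho_{\beta,r}(y_\Delta,y_\Gamma)=0$. This proves (I$_\alpha$).

If $\alpha>\theta$, then (II$_\alpha$) follows from (II$_\theta$). So let $\alpha\mik\theta$ and suppose that (II$_\alpha$) fails. By symmetry we may assume that there is $s\in A_\alpha(\Gamma)\cap(\Gamma\sd\Delta)$. Let $\ee$ be given by Corollary \ref{cor_generic}(c). Since $d_{\alpha+1}(\Gamma,\Delta)<\infty$, there is $g\in G_0$ with
\begin{equation}\label{eq_close}
\delta_\alpha(y_\Gamma,gy_\Delta)<\ee.
\end{equation}
Take $k$ so large that $s\in Q_{\mik n_k}$ and $(\alpha,\ee,g)$ is among the first $k$ triples. Put $a=\Gamma_{\mik n_k}$, $b=\Delta_{\mik n_k}$, $z=\Gamma\setminus a$ and $z'=\Delta\setminus b$. By the choice of $\ee$, Claim 1 applies to $a,b$ and gives $\beta<\alpha$ and $m<n_{k+1}$. Both $z$ and $z'$ are $m$-tails.

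If $\beta\meg1$, then (II$_\beta$) shows that $z\sd z'$ misses $A_\beta(\Gamma)\cup A_\beta(\Delta)$. Applying (I$_\beta$) with $n=m$ to the pairs $(\Gamma,a\cup z')$ and $(\Delta,b\cup z)$, we obtain \eqref{eq_proviso}. So, whatever the value of $\beta$, Claim 1 gives $\delta_\alpha(y_\Gamma,gy_\Delta)\meg\ee$. This contradicts \eqref{eq_close}.
\end{proof}

Consider the dense subspace $(W_s)_{s\in Q^*}$ and put $A(W_\Gamma)=A_\theta(\Gamma)\cap Q^*$. Conditions (C1) and (C2) hold by Corollary \ref{cor_generic}(a). Let $\Gamma,\Delta\in\cU(Q^*)$ have the same minimum. If they agree on $A_\theta(\Gamma)$, then (I$_\alpha$) with $n=0$ gives $d_\alpha(\Gamma,\Delta)\mik2$ for all $\alpha\meg\theta$. So $W_\Gamma\E W_\Delta$ by Lemma \ref{lem_stable}(ii). Conversely, if $W_\Gamma\E W_\Delta$, then $d_{\theta+1}(\Gamma,\Delta)<\infty$, and by (II$_\theta$) the two sets agree on $A_\theta(\Gamma)$. This is (C3).
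\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

It remains to compare different fibers. The first lemma removes the group from the problem.

\begin{lem}\label{lem_smooth}
Let $\bV$ be a subspace and $E$ an analytic equivalence relation on $[\bV]$ for which some assignment $A$ satisfies \textup{(C2)} and \textup{(C3)}. Then there is a Baire measurable $\Phi:[\bV]\to[\bV]$ such that $U\E U'$ if and only if $\Phi(U)=\Phi(U')$.
\end{lem}

\begin{proof}
Let $\varphi(U)$ be the union of the blocks $V_s$ with $s=\min U$ or $s\in U\cap A(U)$. By (C2) the map $\varphi$ is continuous. By (C3), $\varphi(U)$ is the smallest member of the fiber of $U$ that is equivalent to $U$. So the closed set $M$ of fixed points of $\varphi$ contains exactly one point from each nonempty intersection of a class with a fiber.

Enumerate the fibers as $X_0,X_1,\dots$. Let $\Phi(U)$ be the point of $M\cap X_k$ equivalent to $U$, for the least $k$ for which there is one. Then $\Phi$ induces $E$. For a Borel set $B\subseteq X_k$, the set $\Phi^{-1}(B)$ is the $E$-saturation of $M\cap B$ minus the $E$-saturation of $\bigcup_{j<k}X_j$. It is a difference of analytic sets, so it has the Baire property.
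\end{proof}

\begin{lem}\label{lem_separate}
Let $\Phi$ be a Baire measurable map from $X$ to a Polish space. Then the relation $\Phi(x)=\Phi(x')$ satisfies \textup{(C4)} on some dense subspace of $X$.
\end{lem}

\begin{proof}
As before we may assume that $\Phi$ is Borel, provided that the span avoids the meager set on which $\Phi$ was changed. Let $C$ be the countable set of values with nonmeager preimage. Define a map $\Psi$ into the discrete space $C\cup\{*\}$ by $\Psi(x)=\Phi(x)$ if $\Phi(x)\in C$ and $\Psi(x)=*$ otherwise.

Let $a,b\in X$ be finite with different minima. We show that
\[N(a,b)=\{(x,y)\in Z(a,b):\Phi(x)=\Phi(y)\notin C\}\]
is meager in $Z(a,b)$. We cannot have both $\min a\in b$ and $\min b\in a$, so assume that $\min a\notin b$. Suppose that $N(a,b)$ is comeager in a box $Z'$ whose height $h$ exceeds the levels of both minima. Let $O$ be the open set of all $x\in X$ for which $x\res h$ has the value prescribed by $Z'$. For $p>\min a$ with $\ell(p)\meg h$, the set $Z_p$ contains $(0,0)$ and $(1,0)$. Hence the projections of $\{(x,x',y):(x,y),(x',y)\in Z'\}$ to the two copies of $Z'$ and to $O^2$ are coordinatewise surjections. So $\Phi(x)=\Phi(x')\notin C$ for comeager many $(x,x')\in O^2$. By the Kuratowski--Ulam theorem some value outside $C$ has nonmeager preimage, which is absurd.

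Lemma \ref{lem_fusion} now gives a dense subspace $(W_s)_{s\in Q}$ on whose span $\Phi$ and $\Psi$ are continuous, and such that $(W_a,W_b)\notin N(a,b)$ for all finite $a,b\in\cU(Q)$ with different minima. By continuity, choose $n_0<n_1<\dots$ so that the following hold for all $a,b\in\cU(Q_{\mik n_k})$ and all $n_{k+1}$-tails $z$ of $a$ and $z'$ of $b$.
\begin{enumerate}
\item[(a)] $\Psi(W_{a\cup z})=\Psi(W_a)$.
\item[(b)] If $\Phi(W_a)\neq\Phi(W_b)$, then $\Phi(W_{a\cup z})\neq\Phi(W_{b\cup z'})$.
\end{enumerate}
Thin the subspace along this sequence. By (a) for singletons $a$, the map $\Psi$ is now constant on each fiber. Suppose that $\Phi(W_\Gamma)=\Phi(W_\Delta)$ and $\min\Gamma\neq\min\Delta$. Let $a=\Gamma_{\mik n_k}$ and $b=\Delta_{\mik n_k}$ for a large $k$. By (b) we have $\Phi(W_a)=\Phi(W_b)$, and this value must lie in $C$. So $\Psi$, and hence $\Phi$, takes this value throughout both fibers.
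\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We use the identification of Subsection \ref{subsec_subspaces} at each step. Proposition \ref{prop_fibers} gives a dense $\bV_1\mik\bU$ on which (C1)--(C3) hold and $f$ is continuous. In particular $E$ is analytic on $[\bV_1]$. By Lemmas \ref{lem_smooth} and \ref{lem_separate} there is a dense $\bV_2\mik\bV_1$ on which $E$ satisfies (C4). A second application of Proposition \ref{prop_fibers} gives a dense $\bV\mik\bV_2$ on which (C1)--(C3) hold. Since (C4) passes to further subspaces, $E$ is canonical on $\bV$.
\end{proof}

\section{Consequences}\label{sec_consequences}

We first recover Theorem \ref{thm_TT} under a weaker hypothesis. Note that the trace of a Souslin measurable set on $[\bU]$ is Souslin measurable in $[\bU]$, and so has the Baire property there.

\begin{cor}\label{cor_countable}
Let $\bU$ be a dense subspace. For every Baire measurable $c:[\bU]\to\omega$ there is a dense $\bV\mik\bU$ such that, on $[\bV]$, the color $c(U)$ depends only on $\min U$. The conclusion of Theorem \ref{thm_TT} holds whenever $\mathcal{P}\cap[\bU]$ has the Baire property in $[\bU]$.
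\end{cor}

\begin{proof}
Let $\bV=(V_s)_{s\in Q}$ be given by Theorem \ref{thm_main} for $c$ and the trivial group. Suppose that $s\in A(V_\Gamma)$ for some $\Gamma$. By (C1)--(C3), the continuum many sets $V_{(\Gamma\res\ell(s))\cup z}$ with $z\subseteq Q\cap\suc(s)$ have distinct colors, which is impossible. So every $A(U)$ is empty, and (C3) gives the first assertion. For the second, let $c$ be the indicator function of $\mathcal{P}$, apply Theorem \ref{thm_HL} to $\{t\in Q:V_t\in\mathcal{P}\}$, and keep the blocks indexed by the resulting vector subset.
\end{proof}

Next we need a canonical form of Theorem \ref{thm_HL}. For strong subtrees of homogeneous trees such results are due to Milliken and Vlitas (see \cite{V}). We give a direct proof for arbitrary trees.

\begin{lem}\label{lem_canonical_HL}
Let $\bD$ be dense and let $\sim$ be an equivalence relation on $\otimes\bD$. Then $\bD$ contains a somewhere dense $\bD'$ such that either $\otimes\bD'$ lies in one class, or there is $I\subseteq\{1,\dots,d\}$ such that, for $s,t\in\otimes\bD'$, we have $s\sim t$ if and only if $\ell(s)=\ell(t)$ and $s_i=t_i$ for all $i\in I$.
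\end{lem}

\begin{proof}
Assume that the first alternative never holds. Call $i$ \emph{idle} on a vector subset if any two nodes of its level product that lie on the same level and differ only in the $i$-th coordinate are equivalent. Pass to a somewhere dense vector subset of $\bD$ with as many idle coordinates as possible, and replace the trees $T_i$ by the corresponding cones. We may then assume that all somewhere dense vector subsets of $\bD$ have the same idle coordinates as $\bD$. Let $I$ be the set of the other coordinates.

We build $\bD'$ level by level. Suppose that $n$ levels have been chosen, and let $L$ be the finite set of nodes in their level product. Fix $m_0\meg n$ such that $\otimes\bD(m_0)$ lies on a higher level than all of $L$. Consider the systems $e$ of maps $e_i:T_i(n)\to D_i(m)$, with a common $m\meg m_0$, such that $v\mik e_i(v)$ for all $v$. It suffices to find one for which none of the following events occurs, and to let $D_i'(n)$ be the range of $e_i$.
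\begin{enumerate}
\item[(a)] $e(u)\sim t$, where $u\in\otimes\bT(n)$ and $t\in L$.
\item[(b)] $e(u)\sim e(u')$, where $u,u'\in\otimes\bT(n)$ and $u_j\neq u'_j$ for some $j\in I$.
\end{enumerate}
Indeed, if $u$ and $u'$ agree on $I$, then $e(u)\sim e(u')$ by idleness.

The systems $e$ form the level product of a dense vector subset of the vector tree whose components are the cones $\suc(v)$, for $1\mik i\mik d$ and $v\in T_i(n)$. Suppose that one of the finitely many events occurs for every $e$. By Theorem \ref{thm_HL}, a single event occurs throughout the level product of a somewhere dense vector subset $(D_{i,v})_{i,v}$. With $u$ as in that event, $\bD''=(D_{1,u_1},\dots,D_{d,u_d})$ is a somewhere dense vector subset contained in $\bD$. In case (a), $\otimes\bD''$ lies in one class. In case (b), changing $e_j(u_j)$ does not change $e(u')$, so $j$ is idle on $\bD''$. Both are contradictions.
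\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_strong}]
We first show that $E$ is canonical on some $\bV\mik\bU$ indexed by a vector strong subtree. Being canonical is preserved when blocks are discarded. So if $F$ is induced by a group action, this follows from Theorem \ref{thm_main}.

Let $F$ be the union of closed sets $F_0\subseteq F_1\subseteq\dots$. As before, identify $[\bU]$ with $X$ and assume that $f$ is Borel. Put $\delta(y,y')=0$ if $y\mathrel{F}y'$ and $\delta(y,y')=\infty$ otherwise. Apply Corollary \ref{cor_generic} with all $\delta^j=\delta$ and $\mathcal{F}=\{f\}$, making $f$ continuous on the span, and write $A=A^0$. Thin the subspace along a sequence $(n_k)$ such that, for $a,b\in\cU(Q_{\mik n_k})$, the relation $(f(W_a),f(W_b))\notin F_k$ persists when $n_{k+1}$-tails are added to $a$ and to $b$. Then keep only the blocks indexed by a vector strong subtree $\bS_0$.

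Let $\Gamma,\Delta\in\cU(\otimes\bS_0)$ have the same minimum $t\in\otimes\bS_0(n)$. If they disagree on $A(\Gamma)$, then Corollary \ref{cor_generic}(c) and the thinning give $(f(W_\Gamma),f(W_\Delta))\notin F_k$ for all large $k$. So $W_\Gamma$ and $W_\Delta$ are not equivalent. If they agree on $A(\Gamma)$, then by (C1) the set $\Gamma\sd\Delta$ is covered by the cones of the finitely many $s>t$ in $\otimes\bS_0(n+1)\setminus A(\Gamma)$. Changing one cone at a time, we get $W_\Gamma\E W_\Delta$ from (C2) and Corollary \ref{cor_generic}(b).

Thus (C2) and (C3) hold, and by Lemma \ref{lem_smooth} the relation $E$ is induced on this span by a Baire measurable map. Apply Theorem \ref{thm_main} to that map, the trivial group and the vector tree $\bS_0$, and pass to a vector strong subtree. This gives the required $\bV$ in the $F_\sigma$ case.

Now let $E$ be canonical on $\bV$, which is indexed by a vector strong subtree $\bS$, and let $t\in\otimes\bS(n)$. Every $U\in[\bV]$ with minimum $t$ agrees with $V_t$ on the levels lower than that of $\otimes\bS(n+1)$. By (C1) and (C2) there is therefore a set $K_t$ of immediate successors of $t$ in $\otimes\bT$ such that $A(U)=\otimes\bS\cap\suc(K_t)$ for all these $U$. Each block $V_s$ with $s>t$ is contained in $\suc(K_t)$ or disjoint from it. So by (C3) two sets with minimum $t$ are equivalent exactly when they agree on $\suc(K_t)$.

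Apply Theorem \ref{thm_HL} in $\bS$ and pass to a further vector strong subtree on which the sets $K_t$ are all empty or all nonempty. If $T_i=b_i^{<\omega}$ for all $i$, we arrange in the same way that they all come from one set $K$. If they are nonempty, then no fiber lies in a single class, and (C4) gives (iii). If they are empty, then $U\E U'$ if and only if $V_{\min U}\E V_{\min U'}$. Lemma \ref{lem_canonical_HL}, applied in $\bS$, then gives (i) or (ii) on a further vector strong subtree.
\end{proof}

\section{Proof of Theorem \ref{thm_negative}}\label{sec_negative}

Let $T=2^{<\omega}$. Suppose that $E$ is canonical on $(V_s)_{s\in Q}$, that $t\in Q$ and that $z\subseteq\{s\in Q:t<s\}$. Then (C3) implies
\begin{equation}\label{eq_face}
V_t\E(V_t\cup V_z)\quad\text{if and only if}\quad V_t\E(V_t\cup V_s)\text{ for all }s\in z.
\end{equation}
Each of our two examples violates one direction of \eqref{eq_face}.

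\begin{proof}[Proof of Theorem \ref{thm_negative}\textup{(i)}]
Write $U\E U'$ if $U$ and $U'$ have the same minimum $t$ and agree on $\suc(t^\con0^n)$ for some $n$. This is an $F_\sigma$ equivalence relation. Given a somewhere dense subspace $(V_s)_{s\in Q}$ and $t\in Q$, let $z$ consist of all $s>t$ in $Q$ that are not of the form $t^\con0^n$. Then $V_t\E(V_t\cup V_s)$ for each $s\in z$. But $z$ meets every cone $\suc(t^\con0^n)$, so $V_t$ and $V_t\cup V_z$ are not equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_negative}\textup{(ii)}]
We regard the subsets of $T$ as a group under symmetric difference and speak of sums. The \emph{teeth} of a branch $b\in2^\omega$ are the cones
\[C(b,n)=\suc\big((b(0),\dots,b(n-1),0)\big),\quad\text{where }b(n)=1.\]
A set $x\subseteq T$ is a \emph{comb along} $b$ if it is covered by the teeth of $b$ and meets infinitely many of them. Every branch that meets $x$ is then lexicographically smaller than $b$, and $b$ is the supremum of these branches. So $x$ determines $b$.

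A set has \emph{rank} $0$ if it has a minimum. It has \emph{rank} $k+1$ if it is a comb all of whose nonempty intersections with the teeth of its branch have rank $k$. Fix an injection $\kappa$ from the finite subsets of $T$ into $\omega$. Let $B$ be the set of all combs $x$ such that each nonempty set $x\cap C(b,n)$ has rank $\kappa(x\res n)$, where $b$ is the branch of $x$. Since the branch is unique, induction and the Lusin--Souslin theorem show that the sets of each rank form a Borel family and that $B$ is Borel.

Consider combs $x_1,\dots,x_r$ with $r\meg1$. Let $b$ be the lexicographically largest of their branches, and let $J$ be the set of $j$ for which $x_j$ is a comb along $b$. No $x_j$ contains a node of $b$, and those with $j\notin J$ meet only finitely many teeth of $b$. A node lying below nodes of two different teeth of $b$ lies on $b$. Hence:
\begin{enumerate}
\item[($*$)] If $\sum_{j\in J}x_j$ meets infinitely many teeth of $b$, then $x_1+\dots+x_r$ is nonempty and has no minimum.
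\end{enumerate}

We deduce, by induction on the largest rank, that a sum of one or more sets with pairwise distinct ranks is nonempty. This is clear if the largest rank is $0$. Otherwise consider the summands of positive rank, with $b$ and $J$ as above. By the inductive hypothesis, $\sum_{j\in J}x_j$ meets every tooth of $b$ that is met by some $x_j$ with $j\in J$. By ($*$), the sum of the summands of positive rank is nonempty and has no minimum. So a summand of rank $0$ cannot cancel it.

Now let $x_1,\dots,x_r\in B$ be distinct, with $b$ and $J$ as above. For large $n$ the sets $x_j\res n$ are distinct, so the nonempty sets $x_j\cap C(b,n)$ with $j\in J$ have distinct ranks. By the previous paragraph and ($*$), the sum $x_1+\dots+x_r$ is nonempty and has no minimum. Let $H$ be the subgroup generated by $B$. No member of $H$ has a minimum. Each member is a sum of distinct elements of $B$ in only one way, so $H$ is Borel by the Lusin--Souslin theorem. Write $U\E U'$ if $U\sd U'\in H$.

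Let $(V_s)_{s\in Q}$ be as in the statement. Starting from any $t\in Q$, choose two incomparable successors in $Q$, call the left one $q_0$, and repeat above the right one. This produces a branch $b$ through $t$ and nodes $q_j\in Q\cap C(b,n_j)$, where $\ell(t)\mik n_0<n_1<\dots$. It follows by induction on $k$ that the cone of every node of $Q$ contains a union of blocks which has rank $k$. So we can choose recursively sets $z_j\subseteq Q\cap\suc(q_j)$ such that $V_{z_j}$ has rank $\kappa(V_{z_0\cup\dots\cup z_{j-1}}\res n_j)$.

Let $z=\bigcup_jz_j$. Since $V_z\res n_j=V_{z_0\cup\dots\cup z_{j-1}}\res n_j$ for every $j$, we have $V_z\in B$. Thus $V_t\E(V_t\cup V_z)$. On the other hand, no block $V_s$ belongs to $H$, so \eqref{eq_face} fails. The last assertion follows because the relations listed in Theorem \ref{thm_strong} are canonical.
\end{proof}

\section{Concluding remarks}

In Theorem \ref{thm_main} one cannot require $A(U)$ to depend only on $\min U$, even for a continuous map and the trivial group. For $t\in2^{<\omega}$ enumerate $\suc(t^\con1)$ as $s^t_1,s^t_2,\dots$. For $U$ with minimum $t$, let $f(U)$ be the trace of $U$ on the union of $\{t\}$, the cone of $t^\con1$, and the cones of those nodes $t^\con0^n{}^\con1$ for which $s^t_n\in U$. The index set of any somewhere dense subspace $\bV$ contains nodes $t$, $s=s^t_n$ and $s'\meg t^\con0^n{}^\con1$. Adding the block $V_{s'}$ changes the value of $f$ at $V_t\cup V_s$ but not at $V_t$.

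The relation of Theorem \ref{thm_negative}(i) is Borel reducible to the relation $E_1$ of eventual equality of sequences of reals. Theorem \ref{thm_main} therefore implies the theorem of Kechris and Louveau \cite{KL} that $E_1$ is not Borel reducible to the orbit equivalence relation of a Polish group action. We have not determined exactly which Borel equivalence relations $F$ satisfy the conclusion of Theorem \ref{thm_strong}.

\end{document}
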